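\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9.2in},centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Zpl}{\mathbb{Z}_+}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\haf}{\mathrm{haf}}
\newcommand{\size}{\mathrm{size}}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\Subs}[2]{\mathbb{S}(#1,#2)}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator*{\av}{av}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{A short proof of Roos's inequalities\\ for permanents and hafnians}
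\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roos (2019, arXiv:1906.06176) derived upper bounds for permanents,
hafnians and their multidimensional analogues from one general
inequality for sums over ordered partitions. We prove this inequality in
full generality from two facts: the Cauchy--Schwarz inequality in
$\RR^2$, and the existence of a maximum on a compact set. The argument
is a symmetrization along a transposition. It needs neither the three
inductions of the original proof nor the heat flow used for
Brascamp--Lieb inequalities on the symmetric group. It also yields
Roos's characterization of equality for subset convolutions.
\medskip

\noindent
{\small\emph{2020 Mathematics Subject Classification.}
Primary 15A15; secondary 15A45, 26D15.}
\end{abstract}

\section{Introduction and main results}
\subsection{Motivation}
For $n\in\NN=\{1,2,\dots\}$, write $\set{n}=\{1,\dots,n\}$. The
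permanent of $Z=(z_{j,r})\in\CC^{n\times n}$ is
$\per(Z)=\sum_\sigma\prod_{r=1}^nz_{\sigma(r),r}$, where $\sigma$ runs
through the permutations of $\set{n}$. Since this sum is hard to
compute, one looks for bounds in terms of smaller pieces of $Z$. Carlen,
Lieb and Loss \cite{CLL} and Cobos, K\"uhn and Peetre \cite{CKP} found
the following analogue of Hadamard's inequality:
\begin{align}\label{eCLL}
|\per(Z)|\leq n!\prod_{r=1}^n
\Big(\frac1n\sum_{j=1}^n|z_{j,r}|^2\Big)^{1/2}.
\end{align}
Roos \cite{Roos}, improving on his paper \cite{Roos1}, replaced the
single columns in \eqref{eCLL} by blocks of columns in a way that
retains the cancellation inside each block.

To state his bounds, let $\Zpl=\{0,1,\dots\}$ and let $\Subs{K}{k}$
consist of the $k$-element subsets of $K$. We write $\av_{x\in X}$ for
the arithmetic mean over a finite non-empty set $X$. Given
$\emptyset\neq M\subseteq\set{n}$, $Z\in\CC^{\set{n}\times M}$, and
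$K\in\Subs{M}{k}$, put
\begin{align*}
f(Z,K)=\av_{J\in\Subs{\set{n}}{k}}\Big|\frac{\per(Z[J,K])}{k!}\Big|^2,
\qquad
F(Z,k)=\av_{K'\in\Subs{M}{k}}f(Z,K').
\end{align*}
Here $Z[J,K]$ is the submatrix with rows in $J$ and columns in $K$, and
the empty matrix has permanent $1$.

\begin{theorem}[{Roos \cite[Theorems 1.2 and 1.3]{Roos}}]\label{tper}
If $K\subseteq M$ is the disjoint union of $W_1,\dots,W_d$, and if
$w_1,\dots,w_d\in\Zpl$ have sum $k\leq|M|$, then
\begin{align*}
f(Z,K)\leq\prod_{r=1}^df(Z,W_r),\qquad F(Z,k)\leq\prod_{r=1}^dF(Z,w_r).
\end{align*}
\end{theorem}

For $M=\set{n}$, we have $f(Z,\set{n})=F(Z,n)=|\per(Z)/n!|^2$, so that
blocks with one element give \eqref{eCLL}.

\begin{remark}
Suppose that $n\geq2$, $M=\set{n}$, and all $|z_{j,r}|\leq1$. Put
$d=\lfloor n/2\rfloor$. Using $d$ pairs, and one singleton if $n$ is
odd, we get for each permutation $\pi$ of $\set{n}$
\begin{align*}
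\frac{|\per(Z)|}{n!}\leq\prod_{r=1}^df(Z,\{\pi(2r-1),\pi(2r)\})^{1/2},
\qquad\frac{|\per(Z)|}{n!}\leq F(Z,2)^{d/2}.
\end{align*}
If $z_{j,r}=\exp(\mathrm{i}tx_{j,r})$ with real $t$ and $x_{j,r}$, then
$f(Z,\{r,s\})$ for $r\neq s$ is the mean of
$\cos^2(t(x_{j,r}-x_{k,r}-x_{j,s}+x_{k,s})/2)$ over $j\neq k$. In this
case the two bounds are \cite[Theorem 1.1]{Roos}.
\end{remark}

Theorem \ref{tper} and its analogues for other matrix functions all come
from the central result of \cite{Roos}, restated as Theorem \ref{tmain}
below. Roos first proves it for two functions on one ground set, by
induction over the size of that set. The inductive step uses Minkowski's
inequality and a carefully weighted combination of two
arithmetic--geometric mean estimates. Two more inductions then raise the
number of ground sets and the number of functions.

A second route leads through Brascamp--Lieb inequalities on the
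symmetric group. The first proof of \eqref{eCLL} in \cite{CLL} runs the
heat flow generated by the transpositions. Barthe, Cordero-Erausquin,
Ledoux and Maurey \cite[Section 4.2.2, Proposition 21]{BCLM} extended
this method to functions of blocks. For one ground set, their result
contains our Lemma \ref{lmain}, from which Theorem \ref{tmain} follows
by duality. This is the closest earlier work known to us. It requires
one to show that the semigroup preserves the functions of a block, to
differentiate along the flow, to verify an inequality for the generator,
and to pass to equilibrium. Caputo and Salez \cite[Theorem 4]{CS}
obtained an entropy form of the result from a general curvature
criterion.

The purpose of this note is to give a proof without these tools. We
replace every function by its quadratic mean over a transposition. This
keeps the norms and does not decrease the quantity to be bounded, so a
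suitably chosen maximizer is constant. Two ingredients are taken from
\cite{CLL,BCLM}: one should average the squares of the functions, and a
transposition affects at most two blocks. Symmetrizing a maximizer is a
classical device, familiar from Maclaurin's proof of the
arithmetic--geometric mean inequality \cite[Section 2.6]{HLP} and from
two-point rearrangements \cite{BT}. Our contribution is the proof that
results from combining these ideas; no new inequality is claimed.

After fixing notation, we state the general inequality in Subsection
\ref{sgen}. Section \ref{sfurther} lists the other matrix inequalities
of \cite{Roos}, and Section \ref{smatrix} derives them from the general
one. The proof of the general inequality is in Section \ref{smain},
which can be read directly after Subsection \ref{sgen}. Equality is
treated in Section \ref{seq}. No cited result is used in the proofs.

\subsection{Subsets, compositions and partitions}
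Let $A$ be the union of $\ell\in\NN$ pairwise disjoint, finite,
non-empty \emph{ground sets} $A_1,\dots,A_\ell$. A tuple
$(J_1,\dots,J_\ell)$ of sets $J_s\subseteq A_s$ is identified with its
union $J\subseteq A$, and we put
\begin{align*}
\size(J)=(|J_1|,\dots,|J_\ell|)\in\Zpl^\ell.
\end{align*}
For $k\in\Zpl^\ell$ with $k\leq\size(A)$ componentwise, let
$\Subs{A}{k}$ consist of the subsets of $A$ of size $k$. For $d\in\NN$,
let $\Comp(k,d)$ consist of the families $w=(w_1,\dots,w_d)$ of vectors
$w_r=(w_{r,1},\dots,w_{r,\ell})\in\Zpl^\ell$ with sum $k$. For such a
$w$ and $J\in\Subs{A}{k}$, let $\Part(J,w)$ consist of the ordered
partitions $V=(V_1,\dots,V_d)$ of $J$ with $\size(V_r)=w_r$ for all $r$.
Blocks may be empty. We have
\begin{align}\label{ecount}
|\Subs{A}{k}|=\prod_{s=1}^\ell\binom{|A_s|}{k_s},\qquad
|\Part(J,w)|=\prod_{s=1}^\ell\frac{k_s!}{w_{1,s}!\cdots w_{d,s}!}.
\end{align}
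The norm of a function $g:\Subs{A}{k}\to\CC$ is
$\norm{g}=(\av_{I\in\Subs{A}{k}}|g(I)|^2)^{1/2}$.

A \emph{swap} is a transposition $\tau$ of two elements of the same
ground set, and $\tau I$ denotes the image of $I\subseteq A$. Every swap
permutes $\Subs{A}{k}$. Any member of $\Subs{A}{k}$ can be turned into
any other by a sequence of swaps, so a function on $\Subs{A}{k}$ that is
invariant under all swaps is constant.

\subsection{The general inequality}\label{sgen}
\begin{theorem}[{Roos \cite[Theorem 3.1]{Roos}}]\label{tmain}
Let $k\in\Zpl^\ell$ with $k\leq\size(A)$, $d\in\NN$, and
$w\in\Comp(k,d)$. Given functions $g_r:\Subs{A}{w_r}\to\CC$ for
$r\in\set{d}$, define
\begin{align*}
p(J)=\av_{V\in\Part(J,w)}\prod_{r=1}^dg_r(V_r),\qquad J\in\Subs{A}{k}.
\end{align*}
Then
\begin{align}\label{emain}
\norm{p}\leq\prod_{r=1}^d\norm{g_r}.
\end{align}
\end{theorem}

Squaring \eqref{emain} and writing out the means by \eqref{ecount} gives
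exactly the formulation in \cite{Roos}. The case $d=2$ contains the
subset convolution inequalities \cite[Theorems 4.1 and 4.2]{Roos}.

\begin{remark}\label{req}
In Theorem \ref{tmain}, suppose that all $g_r$ are non-negative, and put
$w_{d+1}=\size(A)-k$.
\begin{enumerate}[(a)]
\item Assume that no $g_r$ vanishes identically and that, for each
$s\in\set{\ell}$, at least three of $w_{1,s},\dots,w_{d+1,s}$ are
positive. Then \eqref{emain} is an equality precisely when all $g_r$ are
constant.
\item For $\ell=1$ and $d=2$, \eqref{emain} is an equality precisely in
the following cases: $w_1w_2=0$; one of $g_1,g_2$ vanishes identically;
$k=|A|$ and $g_1(I)=xg_2(A\setminus I)$ for some $x\geq0$ and all $I$;
both functions are constant. This is \cite[Remark 4.1]{Roos}.
\end{enumerate}
\end{remark}

\section{Further results}\label{sfurther}
\subsection{Inequalities for multidimensional permanents}
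Let $\ell,n\in\NN$, $\emptyset\neq M\subseteq\set{n}$, and
$Z=(z(j_1,\dots,j_\ell,i))\in\CC^{\set{n}^\ell\times M}$. For
$K\in\Subs{M}{k}$ and $J=(J_1,\dots,J_\ell)\in\Subs{\set{n}}{k}^\ell$,
put
\begin{align}\label{eP}
P(J,K)=\av_{\sigma_1,\dots,\sigma_\ell}\prod_{i\in K}
z(\sigma_1(i),\dots,\sigma_\ell(i),i),
\end{align}
where $\sigma_s$ runs through the bijections from $K$ to $J_s$. Thus
$(k!)^\ell P(J,K)$ is the multidimensional permanent
$\per_\ell(Z[J_1,\dots,J_\ell,K])$. Define
\begin{align*}
f_\ell(Z,K)=\av_{J\in\Subs{\set{n}}{k}^\ell}|P(J,K)|^2,\qquad
F_\ell(Z,k)=\av_{K'\in\Subs{M}{k}}f_\ell(Z,K').
\end{align*}

\begin{theorem}[{Roos \cite[Theorems 2.1 and 2.2]{Roos}}]\label{tmulti}
If $K\subseteq M$ is the disjoint union of $W_1,\dots,W_d$, and if
$w_1,\dots,w_d\in\Zpl$ have sum $k\leq|M|$, then
\begin{align*}
f_\ell(Z,K)\leq\prod_{r=1}^df_\ell(Z,W_r),\qquad
F_\ell(Z,k)\leq\prod_{r=1}^dF_\ell(Z,w_r).
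\end{align*}
\end{theorem}

For $K=M=\set{n}$ and $k=n$, both left-hand sides equal
$|\per_\ell(Z)/(n!)^\ell|^2$. Theorem \ref{tper} is the case $\ell=1$.

\subsection{Inequalities for hafnians and hyperhafnians}
Let $\ell,m\in\NN$, $n=\ell m$, and let
$Z=(z(j_1,\dots,j_\ell))\in\CC^{\set{n}^\ell}$ be symmetric. For
$0\leq k\leq m$ and $J\in\Subs{\set{n}}{\ell k}$, put
\begin{align}\label{eH}
H(J)=\av_{(j_1,\dots,j_{\ell k})}\prod_{i=0}^{k-1}
z(j_{i\ell+1},\dots,j_{i\ell+\ell}),
\end{align}
the mean being taken over all orderings of $J$. In terms of the
hyperhafnian, which for $\ell=2$ is the hafnian,
$H(J)=\frac{k!(\ell!)^k}{(\ell k)!}\haf_\ell(Z[J,\dots,J])$. Define
\begin{align*}
G_\ell(Z,k)=\av_{J\in\Subs{\set{n}}{\ell k}}|H(J)|^2.
\end{align*}

\begin{theorem}[{Roos \cite[Theorems 2.3 and 2.4]{Roos}}]\label{thaf}
If $w_1,\dots,w_d\in\Zpl$ have sum $k\leq m$, then
\begin{align*}
G_\ell(Z,k)\leq\prod_{r=1}^dG_\ell(Z,w_r).
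\end{align*}
\end{theorem}

For $k=m$, the left-hand side equals $|m!(\ell!)^m\haf_\ell(Z)/n!|^2$.

\section{Proofs of Theorems \ref{tmulti} and \ref{thaf}}\label{smatrix}
As in \cite{Roos}, we apply Theorem \ref{tmain} to Laplace type
expansions. When written with means, these involve no constants. In this
section, an integer used as a size stands for the vector with all
components equal to that integer.

\begin{proof}[Proof of Theorem \ref{tmulti}]
Take $\ell$ disjoint copies of $\set{n}$ as ground sets, and let
$W\in\Part(K,w)$. Group the tuples $(\sigma_1,\dots,\sigma_\ell)$ in
\eqref{eP} according to the partition $V\in\Part(J,w)$ given by
$V_r=(\sigma_1(W_r),\dots,\sigma_\ell(W_r))$. The groups are equally
large. Within a group, the restrictions $\sigma_s|_{W_r}$ range
independently over all bijections onto their prescribed images. Hence
\begin{align}\label{elaplace}
P(J,K)=\av_{V\in\Part(J,w)}\prod_{r=1}^dP(V_r,W_r).
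\end{align}
Theorem \ref{tmain} with $g_r=P(\,\cdot\,,W_r)$ gives the first
inequality. For the second, average \eqref{elaplace} over
$W\in\Part(K,w)$, add a copy of $M$ as a further ground set, and apply
Theorem \ref{tmain} with $g_r=P(\,\cdot\,,\,\cdot\,)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thaf}]
Cut an ordering of $J$ into consecutive segments of lengths
$\ell w_1,\dots,\ell w_d$. This identifies it with a partition
$V\in\Part(J,\ell w)$ together with an ordering of each block. Every
factor in \eqref{eH} involves only one segment, so
\begin{align*}
H(J)=\av_{V\in\Part(J,\ell w)}\prod_{r=1}^dH(V_r).
\end{align*}
Now apply Theorem \ref{tmain} with the single ground set $\set{n}$ and
$g_r=H$.
\end{proof}

\section{An auxiliary inequality and proof of Theorem \ref{tmain}}
\label{smain}
We begin with partitions of the whole set $A$.

\begin{lemma}\label{lmain}
Let $d\in\NN$ and $w\in\Comp(\size(A),d)$. Every family
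$g=(g_1,\dots,g_d)$ of functions $g_r:\Subs{A}{w_r}\to[0,\infty)$
satisfies
\begin{align*}
\Phi(g):=\av_{V\in\Part(A,w)}\prod_{r=1}^dg_r(V_r)
\leq\prod_{r=1}^d\norm{g_r}.
\end{align*}
\end{lemma}

\begin{proof}
By homogeneity, it is enough to show that $\Phi\leq1$ on the compact set
$\mathcal{C}$ of non-negative families with
$\norm{g_1}=\dots=\norm{g_d}=1$. For $g\in\mathcal{C}$ and a swap
$\tau$, define $g^\tau\in\mathcal{C}$ by
\begin{align*}
g_r^\tau(I)=\sqrt{\frac{g_r(I)^2+g_r(\tau I)^2}{2}}.
\end{align*}
For every $V\in\Part(A,w)$, we have
\begin{align}\label{etwo}
\prod_{r=1}^dg_r(V_r)+\prod_{r=1}^dg_r(\tau V_r)
\leq2\prod_{r=1}^dg_r^\tau(V_r).
\end{align}
Indeed, $\tau$ changes either no block of $V$ or exactly two, and an
unchanged block contributes the same factor to all three products. If no
block changes, \eqref{etwo} is an identity. If two blocks change, it is
a non-negative multiple of the Cauchy--Schwarz inequality
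$xy+x'y'\leq\sqrt{x^2+x'^2}\sqrt{y^2+y'^2}$. Since $\tau$ permutes
$\Part(A,w)$, averaging \eqref{etwo} over $V$ gives
$\Phi(g)\leq\Phi(g^\tau)$.

The maximizers of $\Phi$ on $\mathcal{C}$ form a non-empty compact set.
Among them, choose $g$ such that $S(g)=\sum_r\sum_Ig_r(I)$ is largest.
For every swap $\tau$, the family $g^\tau$ is a maximizer too, and so
\begin{align*}
0\geq S(g^\tau)-S(g)
=\sum_{r=1}^d\sum_{I\in\Subs{A}{w_r}}
\bigg(\sqrt{\frac{g_r(I)^2+g_r(\tau I)^2}{2}}
-\frac{g_r(I)+g_r(\tau I)}{2}\bigg).
\end{align*}
Each summand is non-negative and vanishes only if $g_r(I)=g_r(\tau I)$.
Thus every $g_r$ is invariant under all swaps, hence constant, hence
equal to $1$. The maximum is therefore $\Phi(g)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
We treat the complement of $J$ as one more block. Put
$w_{d+1}=\size(A)-k$ and $g_{d+1}(I)=\overline{p(A\setminus I)}$ for
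$I\in\Subs{A}{w_{d+1}}$, so that $\norm{g_{d+1}}=\norm{p}$. Choosing
$J\in\Subs{A}{k}$ and then $V\in\Part(J,w)$ is the same as choosing a
partition $(V_1,\dots,V_d,A\setminus J)$ of $A$ with block sizes
$w_1,\dots,w_{d+1}$, and $|\Part(J,w)|$ does not depend on $J$. Lemma
\ref{lmain} with $d+1$ blocks therefore gives
\begin{align}\label{edual}
\norm{p}^2
=\av_{J\in\Subs{A}{k}}p(J)g_{d+1}(A\setminus J)
\leq\Phi(|g_1|,\dots,|g_{d+1}|)
\leq\norm{p}\prod_{r=1}^d\norm{g_r},
\end{align}
and \eqref{emain} follows.
\end{proof}

\section{Remaining proofs}\label{seq}
All the inequalities are now proved, and only the cases of equality are
left.

\begin{proof}[Proof of Remark \ref{req}(a)]
Constant functions clearly give equality. Conversely, suppose that
equality holds, and normalize so that
$\norm{g_1}=\dots=\norm{g_d}=\norm{p}=1$. We use the notation of Section
\ref{smain} with $d+1$ blocks. By \eqref{edual},
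$g=(g_1,\dots,g_{d+1})$ maximizes $\Phi$ on $\mathcal{C}$. Call a family
positive if all values of all its members are positive. We first show:
\begin{align}\label{eclaim}
\text{if $h$ is a maximizer, $\tau$ is a swap, and $h^\tau$ is positive,
then $h=h^\tau$.}
\end{align}
Let $\tau$ exchange $a,b\in A_s$, and put $u_r=h_r/h_r^\tau$. Since
$\Phi(h)=\Phi(h^\tau)$, inequality \eqref{etwo} for $h$ is an equality
for every $V$. Suppose that $a\in V_q$ and $b\in V_r$ with $q\neq r$.
Dividing \eqref{etwo} by $\prod_ih_i^\tau(V_i)$, we see that the vectors
$(u_q(V_q),u_q(\tau V_q))$ and $(u_r(V_r),u_r(\tau V_r))$ have scalar
product $2$. Both have length $\sqrt2$, so they coincide. In particular,
\begin{align}\label{eratio}
u_q(V_q)=u_r(V_r)\qquad\text{whenever }a\in V_q,\ b\in V_r,\ q\neq r.
\end{align}

Now take any $q$ and any $I\in\Subs{A}{w_q}$ with $a\in I$ and
$b\notin I$. Extend $I$ to a partition $V$ with $V_q=I$, and let $V_r$
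be the block containing $b$. By assumption, a third block $V_t$ contains
an element $c\in A_s$. Put $U_i=V_i\setminus\{a,b,c\}$. Returning
$a,b,c$ to $U_q,U_r,U_t$ in any order, one element to each, gives a
partition with the same block sizes. Three applications of
\eqref{eratio} yield
\begin{align*}
u_q(I)=u_q(U_q\cup\{a\})=u_r(U_r\cup\{b\})=u_t(U_t\cup\{a\})
=u_q(U_q\cup\{b\})=u_q(\tau I).
\end{align*}
As $h_q^\tau(I)=h_q^\tau(\tau I)$, we get $h_q(I)=h_q(\tau I)$. Sets
containing both or neither of $a,b$ are fixed by $\tau$, so
\eqref{eclaim} follows.

The support of $h_r^\tau$ is the union of the support of $h_r$ and its
image under $\tau$. A support that is neither empty nor all of
$\Subs{A}{w_r}$ is therefore enlarged by some swap. Hence finitely many
steps $h\mapsto h^\tau$ lead from $g$, through maximizers, to a positive
family. Applying \eqref{eclaim} to these steps in reverse order shows
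that $g$ itself is positive. Then \eqref{eclaim} gives $g=g^\tau$ for
every swap $\tau$. So each $g_r$ is invariant under all swaps, and thus
constant.
\end{proof}

\begin{proof}[Proof of Remark \ref{req}(b)]
Equality is immediate if $w_1w_2=0$, if one of the functions vanishes
identically, or if both are constant. Assume that none of these holds.
If $k<|A|$, then $w_1,w_2,w_3$ are positive and part (a) excludes
equality. If $k=|A|$, then \eqref{emain} is the Cauchy--Schwarz
inequality for $g_1$ and $I\mapsto g_2(A\setminus I)$. It is an equality
precisely when these two functions are proportional.
\end{proof}

\end{document}
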